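\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}_a}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\RCD}{\mathrm{RCD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Heat flow of harmonic maps from RCD$(K,\infty)$-spaces]{Lipschitz regularity of the heat flow of harmonic maps from RCD$(K,\infty)$-spaces into CAT(0)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of the heat flow of harmonic maps from any $\RCD(K,\infty)$-space into any CAT(0)-space are locally Lipschitz in space and time. The domain need not be finite dimensional, doubling or locally compact, the solution need not be bounded, and the constants are dimension-free. The proof averages the squared distance over two independent copies of the heat kernel. It also gives the sharp estimate $|\nabla u_t|\le e^{-Kt}P_t|\nabla u_0|$ for the full energy density, and uniform space-time Lipschitz bounds for the elliptic regularization of the flow.
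\end{abstract}
\maketitle

\section{Introduction}

Eells and Sampson \cite{ES} proved that the heat flow of harmonic maps between closed Riemannian manifolds has a global smooth solution whenever the target is non-positively curved. Their gradient bound rests on a Bochner formula, which involves the Ricci curvature of the domain but not its dimension. The theory of harmonic maps into CAT(0)-spaces was founded by Gromov-Schoen \cite{GS}, Korevaar-Schoen \cite{KS} and Jost \cite{Jost}. Interior Lipschitz regularity, known from \cite{KS} for smooth domains, was extended to Alexandrov domains by Zhang-Zhu \cite{ZZ18}, and to $\RCD(K,N)$ domains with $N<\infty$ by Gigli \cite{Gigli23} and Mondino-Semola \cite{MS}.

The parabolic regularity theory is more recent. Mayer \cite{Mayer} constructed the flow as a gradient flow, and Sturm \cite{Sturm05} developed an approach based on Markov semigroups. Lin, Segatti, Sire and Wang \cite{LSSW} obtained the flow by elliptic regularization and proved spatial Lipschitz regularity for a class of targets. Zhang and Zhu \cite{ZZ26} then treated all CAT(0) targets, for smooth domains and bounded data. Lin and Wang \cite{LW} found a short proof along the lines of \cite{KS}.

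We fix the setting before recalling their result. In this paper $(X,d)$ is a complete separable CAT(0)-space. Thus $X$ is geodesic, and every geodesic $c:[0,1]\to X$ satisfies
\begin{equation}\label{NPC}
d^2(p,c(\lambda))\le(1-\lambda)d^2(p,c(0))+\lambda d^2(p,c(1))-\lambda(1-\lambda)d^2(c(0),c(1)),\qquad p\in X.
\end{equation}
The domain $(M,d_M,m)$ is an $\RCD(K,\infty)$-space \cite{AGS14,AGMR}. It is complete and separable, and $m$ has full support and is finite on bounded sets. Examples are complete manifolds with $m=e^{-V}dv_g$ and $\mathrm{Ric}+\nabla^2V\ge K$, all $\RCD(K,N)$-spaces, and Hilbert spaces with a nondegenerate Gaussian measure. We write $K_-=\max\{-K,0\}$ and $P_t=e^{t\Delta}$.

The notation $S\Subset\Omega$ means that $S$ is bounded and has positive distance from the complement of the open set $\Omega$. The spaces $L^p_\loc$ and $H^1_\loc$ refer to such sets, and $\Lip_c(\Omega)$ consists of the Lipschitz functions with support $\Subset\Omega$. The space $H^1_\loc(\Omega,X)$ and the energy density $|\nabla u|^2$ are defined in Section 2. On manifolds and on $\RCD(K,N)$-spaces they are those of Korevaar-Schoen, normalized as for scalar functions. Put
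\[
E(u)=\frac12\int_M|\nabla u|^2\,dm,\qquad d_2^2(u,v)=\int_Md^2(u,v)\,dm.
\]
Let $E(u_0)<\infty$. Following \cite{LSSW}, a \emph{suitable weak solution} with initial value $u_0$ is a curve $t\mapsto u_t=u(\cdot,t)$, locally absolutely continuous for $d_2$, which starts at $u_0$ and satisfies
\begin{equation}\label{EVI}
\frac12\frac{d}{dt}d_2^2(u_t,v)+E(u_t)\le E(v)\quad\text{in }\mathcal D'(0,\infty),\qquad\text{whenever }d_2(v,u_0)<\infty.
\end{equation}

\begin{theorem}[Lin-Wang \cite{LW}]\label{LWthm}
Let $M$ be a complete Riemannian manifold with positive injectivity radius and bounded curvature, and let $u_0\in H^1(M,X)$. Then the suitable weak solution is locally Lipschitz in $M\times(0,\infty)$. For $\delta>0$, the function $|\partial_tu|^2+|\nabla u|^2$ is bounded in $M\times[\delta,\infty)$ in terms of $\delta$, $E(u_0)$, the injectivity radius and the curvature bound.
\end{theorem}

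The most general domains treated so far are those of Han, Zhang and Zhu \cite{HZZ}. They proved local Lipschitz regularity on $\RCD(K,N)$-spaces with $N<\infty$, for initial maps with bounded image, together with a Bochner inequality for the pointwise Lipschitz constant. Their proof uses the finite dimension through the doubling and Poincar\'e inequalities, Laplacian comparison and an ABP estimate.

We remove the dimension bound, and also the boundedness of the data. Our result applies to the following local notion of solution. Here $(\Delta-\partial_t)w\ge f$ in $\Omega\times I$ means that
\[
\iint(w\,\partial_t\phi-\nabla w\cdot\nabla\phi)\ge\iint f\phi\qquad\text{for all }0\le\phi\in\Lip_c(\Omega\times I).
\]

\begin{definition}
Let $\Omega\subset M$ be open and let $I$ be an open interval. A map $u\in H^1_\loc(\Omega\times I,X)$ is a \emph{local weak solution} if
\begin{equation}\label{weak}
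(\Delta-\partial_t)\,d^2(u,q)\ge2|\nabla u|^2\quad\text{in }\Omega\times I,\qquad\text{for every }q\in X.
\end{equation}
\end{definition}

Suitable weak solutions, flows with prescribed boundary values, and locally energy minimizing maps are all local weak solutions; see Lemma \ref{EVIweak}.

The proofs in \cite{KS,LW} compare $u$ with its translates along a flow on the domain. We use instead the function
\[
W_s(z,t)=\iint d^2\big(u(x,t),v(y,t)\big)\,p_s(z,x)\,p_s(z,y)\,dm(x)\,dm(y),
\]
where $p_s$ is the heat kernel. The curvature assumptions on $M$ and $X$ give an upper bound for $(\partial_s-\Delta)W$, and \eqref{weak} gives a lower bound for $(\partial_s-\partial_t)W$. When $K=0$, the difference of the two bounds says that $\sqrt{W_s}$ is sub-caloric, up to localization errors. As $s\to0$, this function tends to $d(u,v)$, while for $v=u$ the quotient $W_s/4s$ tends to $|\nabla u|^2$. Moser iteration is replaced by a mean value inequality derived from Wang's Harnack inequality. Only Lipschitz cut-off functions are needed.

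Write $B_r=B_r(x_0)$ and $Q_r=B_r\times(t_0-r^2,t_0+r^2)$. All suprema of functions are essential suprema. Unless stated otherwise, $C$ denotes a numerical constant.

\begin{theorem}\label{main}
Let $M$ be an $\RCD(K,\infty)$-space, let $X$ be a CAT(0)-space, and let $u$ be a local weak solution in $\Omega\times I$. Then $u$ has a representative that is Lipschitz near every point of $\Omega\times I$. The functions $|\nabla u|$ and $|\partial_tu|$ belong to $L^2_\loc(I,H^1_\loc(\Omega))$ and satisfy
\begin{equation}\label{bochner}
(\Delta-\partial_t)|\nabla u|\ge K|\nabla u|,\qquad(\Delta-\partial_t)|\partial_tu|\ge0.
\end{equation}
If $Q_{12r}\Subset\Omega\times I$, then each of the functions $w=d(u,q)$, $|\nabla u|$, $|\partial_tu|$ satisfies
\begin{equation}\label{mv}
\sup_{Q_r}w^2\le\frac{Ce^{CK_-r^2}}{r^2\,m(B_r)}\iint_{Q_{12r}}w^2.
\end{equation}
If moreover $d(u,q)\le R$ in $Q_{12r}$ for some $q\in X$, then
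\begin{equation}\label{osc}
\sup_{Q_r}|\nabla u|^2\le\frac{CR^2}{r^2}\Big(1+K_-r^2+\log\frac{m(B_{12r})}{m(B_r)}\Big).
\end{equation}
\end{theorem}

In particular, the Lipschitz regularity of harmonic maps in \cite{Gigli23,MS} extends to $N=\infty$. The global estimate of Theorem \ref{LWthm} takes the following form. Put $\gamma(t)=(e^{2Kt}-1)/K$, with $\gamma(t)=2t$ if $K=0$.

\begin{theorem}\label{global}
Let $M$ and $X$ be as in Theorem \ref{main}, and let $u_0\in H^1_\loc(M,X)$ have finite energy. There is a unique suitable weak solution $u$ with initial value $u_0$. It is locally Lipschitz in $M\times(0,\infty)$, and
\begin{equation}\label{BE}
|\nabla u_t|\le e^{-Kt}P_t|\nabla u_0|\qquad\text{for all }t>0.
\end{equation}
For every $\delta>0$ and a.e. $(x,t)\in M\times[\delta,\infty)$,
\begin{equation}\label{globallip}
|\nabla u|^2(x,t)+\delta\,|\partial_tu|^2(x,t)\le\frac{11\,e^{3K_-\delta}}{m(B_{\sqrt\delta}(x))}\,E(u_0).
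\end{equation}
If $u_0$ takes values in a ball of radius $R$, then also $|\nabla u_t|^2\le R^2/\gamma(t)$ for all $t>0$.
\end{theorem}

The hypotheses of Theorem \ref{LWthm} imply lower bounds on the Ricci curvature and on the volume of small balls. So Theorem \ref{global} contains Theorem \ref{LWthm}, and these two lower bounds are all that is needed.

\begin{remark}
(a) For $X=\R$, \eqref{BE} is the Bakry-\'Emery estimate. Among infinitesimally Hilbertian spaces with the Sobolev-to-Lipschitz property and $m(B_r)\le ce^{cr^2}$, it characterizes $\RCD(K,\infty)$ \cite{AGS15}. In this class, neither the hypothesis on $M$ nor the factor $e^{-Kt}$ in \eqref{BE} can be improved.

(b) On an $\RCD(0,N)$-space the logarithm in \eqref{osc} is at most $N\log12$, and this order is optimal. Indeed, the harmonic function in the unit ball of $\R^n$ with boundary values $\operatorname{sign}x_1$ has $|\nabla u|^2(0)\sim2n/\pi$.

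(c) We have not optimized the ratio $12$. In \eqref{mv} it cannot be lowered below $3$, as the harmonic functions $e^{-bx}$ on $(\R,e^{bx}dx)$ show when $b\to\infty$.
\end{remark}

Our last result concerns the Weighted Energy Dissipation functional of \cite{LSSW},
\[
\mathcal I_\eps(v)=\frac12\iint_{M\times(0,\infty)}\frac{e^{-t/\eps}}{\eps}\big(\eps|\partial_tv|^2+|\nabla v|^2\big)\,dm\,dt.
\]
Lin and Wang \cite[Theorem 1.4]{LW} bounded the spatial gradient of its minimizers uniformly in $\eps$ when $M=\R^n$. We obtain this on every $\RCD(K,\infty)$-space, and we also bound the time derivative.

\begin{theorem}[Uniform Lipschitz estimate]\label{WED}
Let $M$, $X$ and $u_0$ be as in Theorem \ref{global}. Let $u_\eps$ minimize $\mathcal I_\eps$ among the maps $v\in H^1_\loc(M\times(0,\infty),X)$ with $v(\cdot,0)=u_0$. If $0<\eps\le\delta$, $r=\sqrt\delta/50$ and $x_0\in M$, then
\[
\sup_{B_r(x_0)\times(\delta,\infty)}\big(|\nabla u_\eps|^2+\delta\,|\partial_tu_\eps|^2\big)\le\frac{Ce^{CK_-\delta}}{m(B_r(x_0))}\,E(u_0).
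\]
\end{theorem}

Several ingredients have earlier sources. Doubling the variables in a family of inequalities indexed by constants, as in \eqref{weak}, goes back to Kruzhkov \cite{Kr}. Averages of $d^2$ against Markov kernels, and smoothing by barycenters, are due to Jost \cite{Jost} and Sturm \cite{Sturm05}. The control of $|\partial_tu|$ through the distance between two solutions is from \cite{ZZ26}. The derivation of heat kernel bounds from Wang's inequality is well known; see \cite{Ta} for $\RCD(K,\infty)$-spaces. In Theorem \ref{WED} we view $u_\eps$ as a translating solution in one more dimension, as Ilmanen \cite{Il} did for mean curvature flow.

\section{Sobolev maps and sub-caloric functions}

\subsection{The domain: heat kernel estimates}
We use the following facts from \cite{AGS14,AGMR,AGS15,Gigli18}. The space $H^1(M)$ is a separable Hilbert space in which $\Lip_c(M)$ is dense. By choosing a measurable orthonormal frame of the tangent module, we regard the gradient as a closed linear operator
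\[
\nabla=(\partial_1,\partial_2,\dots):H^1(M)\to L^2(M,\ell^2).
\]
It obeys the chain and Leibniz rules. It is local: $\nabla f=\nabla h$ a.e. on $\{f=h\}$. If $|\nabla f|\le1$, then $f$ has a $1$-Lipschitz representative (the Sobolev-to-Lipschitz property). The product $M\times\R$ is $\RCD(-K_-,\infty)$, its Sobolev space is $L^2(\R,H^1(M))\cap H^1(\R,L^2(M))$, and its gradient is $(\nabla,\partial_t)$.

The semigroup has a symmetric kernel $p_s$, and $\nu_{s,z}=p_s(z,\cdot)\,m$ is a probability measure for every $z\in M$ and $s>0$. The reverse Poincar\'e inequality \cite{AGS15} states that
\begin{equation}\label{revP}
\gamma(s)|\nabla P_sf|^2\le P_sf^2-(P_sf)^2.
\end{equation}
Wang's Harnack inequality \cite{Wang}, proved in this setting by Li \cite{Li}, states that
\begin{equation}\label{harnack}
(P_sf(z))^a\le P_s(f^a)(y)\,\exp\Big(\frac{a}{a-1}\,\frac{d_M^2(z,y)}{2\gamma(s)}\Big),\qquad f\ge0,\ a>1.
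\end{equation}
Note that $1/\gamma(s)\le1/(2s)+K_-$. Finally, there is a linear operator $\vec P_s$ on $L^2(M,\ell^2)$ with
\begin{equation}\label{HSU}
\nabla P_sf=\vec P_s\nabla f,\qquad|\vec P_sV|\le e^{-Ks}P_s|V|.
\end{equation}
It is the heat flow on $1$-forms \cite{Gigli18}, composed with the pointwise projection onto the tangent module. The inequality in \eqref{HSU} is the Hess-Schrader-Uhlenbrock inequality, proved on $\RCD(K,\infty)$-spaces by Braun \cite{Braun}.

Given $x_0$ and $r$, let $\chi_k=\min\{1,(k+1-d_M(\cdot,x_0)/r)_+\}$. This function equals $1$ on $B_{kr}$ and vanishes outside $B_{(k+1)r}$.

\begin{lemma}\label{kernel}
For $z\in B_r$ and $s>0$, the function $p_s=p_s(z,\cdot)$ belongs to $H^1(M)$, and
\begin{gather}
\|p_s\|_2^2\le\frac{1}{m(B_r)}\exp\frac{(r+d_M(z,x_0))^2}{\gamma(s)},\label{diag}\\
\int_{M\setminus B_{9r}}\big(p_s^2+r^2|\nabla p_s|^2\big)\le\frac{Ce^{CK_-r^2}}{m(B_r)}\,e^{-r^2/s}.\label{tail}
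\end{gather}
\end{lemma}

\begin{proof}
Averaging \eqref{harnack} with $a=2$ over $y\in B_r$ gives \eqref{diag} by duality. Hence $p_s=P_{s/2}p_{s/2}$ lies in the domain of $\Delta$, and
\[
\|\Delta p_s\|_2\le\tfrac2s\|p_{s/2}\|_2\le\tfrac2s\,m(B_r)^{-1/2}e^{2K_-r^2+2r^2/s}.
\]
Let $S=M\setminus B_{8r}$. By the Davies-Gaffney estimate, $1_{B_r}P_s1_S$ has norm at most $e^{-49r^2/4s}$ on $L^2$. It is a contraction on $L^1$, so its norm on $L^{3/2}$ is at most $e^{-49r^2/6s}$. For $f\ge0$ vanishing outside $S$, \eqref{harnack} with $a=4/3$ gives
\[
(P_sf(z))^{4/3}\le\frac{e^{8r^2/\gamma(s)}}{m(B_r)}\int_{B_r}P_s(f^{4/3})\le\frac{e^{8r^2/\gamma(s)}e^{-49r^2/6s}}{m(B_r)^{2/3}}\|f\|_2^{4/3}.
\]
Therefore $\int_Sp_s^2\le m(B_r)^{-1}e^{12K_-r^2-25r^2/4s}$. For $\eta=1-\chi_8$ we have
\[
\int|\nabla(\eta p_s)|^2=-\int\eta^2p_s\Delta p_s+\int p_s^2|\nabla\eta|^2.
\]
Since $25/8-2>1$, the preceding bounds and the Cauchy-Schwarz inequality yield \eqref{tail}.
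\end{proof}

\subsection{The target: first order calculus}
Fix a point $o\in X$ and a dense sequence $\{q_j\}$ in $X$. Let $u:\Omega\to X$ be a Borel map with $d(u,q)\in H^1_\loc(\Omega)$ for all $q$. For $\xi\in\ell^2$ put
\[
|u_*\xi|=\sup_j|\xi\cdot\nabla d(u,q_j)|,\qquad|\nabla u|^2=\sum_i|u_*e_i|^2,
\]
where $\{e_i\}$ is the standard basis. We say that $u\in H^1_\loc(\Omega,X)$ if $|\nabla u|\in L^2_\loc(\Omega)$. Note that $|u_*\xi|\le|\xi||\nabla u|$, and that $|f_*\xi|=|\xi\cdot\nabla f|$ for real valued $f$. The definition makes sense for every complete separable target. On a manifold, $|u_*\xi|$ is the directional energy density of \cite{KS}. On an $\RCD(K,N)$-space, $|\nabla u|$ is the Hilbert-Schmidt norm of the differential, which is the normalized Korevaar-Schoen density by \cite[Proposition 6.7]{GT}.

For maps on $\Omega\times I$ we apply the definition on $M\times\R$. We keep the symbol $|\nabla u|$ for the spatial part and put $|\partial_tu|=\sup_j|\partial_td(u,q_j)|$. For a.e. $x$, the curve $u(x,\cdot)$ is then locally absolutely continuous, with metric speed $|\partial_tu|$.

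\begin{lemma}\label{calc}
Let $u\in H^1_\loc$ and $v$ be Borel maps from $\Omega$ into complete separable metric spaces.
\begin{itemize}
\item[(i)] If $d(v(x),v(y))\le d(u(x),u(y))$ for all $x,y$, then $v\in H^1_\loc$ and $|v_*\xi|\le|u_*\xi|$. If $v\in H^1_\loc$ and the hypothesis holds for $x,y$ in a Borel set $S$, then $|v_*\xi|\le|u_*\xi|$ a.e. in $S$.
\item[(ii)] If $v\in H^1_\loc$, then $(u,v)\in H^1_\loc$ and $|(u,v)_*\xi|^2=|u_*\xi|^2+|v_*\xi|^2$.
\item[(iii)] If $v_n\to v$ in $L^2_\loc$ and $\|\nabla v_n\|_2$ is bounded, then $v\in H^1_\loc$ and $\|\nabla v\|_2\le\liminf\|\nabla v_n\|_2$. If also $\|\nabla v_n\|_2\to\|\nabla v\|_2$, then $|\nabla v_n|\to|\nabla v|$ in $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A $1$-Lipschitz function $f$ on the target of $u$ is the decreasing limit of $\min_{j\le n}(f(q_j)+d(\cdot,q_j))$. By locality and weak convergence of the gradients, $f\circ u\in H^1_\loc$ and $|\xi\cdot\nabla(f\circ u)|\le|u_*\xi|$. By McShane's extension theorem, each $d(v,q')$ agrees on $S$ with such an $f\circ u$. Now use locality again.

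(ii) Apply the chain rule to $(d^2(u,q)+d^2(v,q'))^{1/2}$ to get ``$\le$''. Apply (i) to $a\,d(u,q)+b\,d(v,q')$, with $a^2+b^2\le1$, to get ``$\ge$''.

(iii) Along a subsequence, $(|(v_n)_*e_i|)_i$ converges weakly in $L^2(\Omega,\ell^2)$ to some $(g_i)_i$. Then $|\partial_id(v,q)|\le g_i$, which proves the first claim. If the norms converge, then $g_i=|v_*e_i|$ and the convergence is strong.
\end{proof}

By (i) and (ii), an inequality with constant coefficients between squared increments of Sobolev maps can be differentiated: each $d^2(u(x),u(y))$ may be replaced by $|u_*\xi|^2$. By polarization, products of increments of real functions are allowed too. For instance, the convexity of $d^2$ on $X\times X$ shows that $E$ is convex along geodesic homotopies.

For a second application, let $q\in X$ and $\rho=d(u,q)$, and let $0\le\zeta\le1$ be Lipschitz. Let $u^\zeta(x)$ be the point of the geodesic $[q,u(x)]$ at distance $\zeta(x)\rho(x)$ from $q$. Triangle comparison gives
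\[
d^2(u^\zeta(x),u^\zeta(y))\le\big(\zeta\rho(x)-\zeta\rho(y)\big)^2+\zeta(x)\zeta(y)\big[d^2(u(x),u(y))-(\rho(x)-\rho(y))^2\big].
\]
The bracket is nonnegative, so $u^\zeta\in H^1_\loc$. On the set $\{\zeta\le\alpha\}$ we replace $\zeta(x)\zeta(y)$ by $\alpha^2$ and differentiate. Letting $\alpha$ range over the rationals, we find
\begin{equation}\label{interp}
|u^\zeta_*\xi|^2\le\zeta^2|u_*\xi|^2+\zeta\,(\xi\cdot\nabla\zeta)(\xi\cdot\nabla\rho^2)+\rho^2(\xi\cdot\nabla\zeta)^2.
\end{equation}

The next lemma is a substitute for the differential of $u$ and the logarithm map of $X$ at $u(x)$. Put $H=\ell^2\oplus\R$.

\begin{lemma}\label{structure}
Let $u\in H^1_\loc(\Omega,X)$. For a.e. $x$ there are a Hilbert-Schmidt operator $A_x:H\to\ell^2$ and a $1$-Lipschitz map $L_x:X\to H$ such that
\[
\|A_x\|_\HS=|\nabla u|(x),\qquad|L_x(q)|=d(u(x),q),
\]
and such that, for each $q\in X$, we have $\nabla d^2(u,q)(x)=-2A_xL_x(q)$ for a.e. $x$.
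\end{lemma}

\begin{proof}
Let $\lip f(p)=\lim_{\eps\to0}\Lip(f|_{B_\eps(p)})$. Lemma \ref{calc}(i), applied on the preimages of countably many small balls, gives for every Lipschitz function $f$
\begin{equation}\label{lipa}
|\xi\cdot\nabla(f\circ u)|\le(\lip f)(u)\,|u_*\xi|\quad\text{a.e.}
\end{equation}

We first show that $|u_*\xi|^2$ is a quadratic form in $\xi$. Fix an open set $U\Subset\Omega$, and let $\mu$ be the push-forward of $(1+|\nabla u|^2)\,m|_U$ by $u$. By the theorem of Di Marino, Gigli, Pasqualetto and Soultanis \cite{DGPS}, $(X,d,\mu)$ is infinitesimally Hilbertian. That is, the minimal weak upper gradient $|Df|_\mu$ satisfies the parallelogram identity $\mu$-a.e. For bounded Lipschitz $f$ we have $|Df|_\mu\le\Lip(f)$. Moreover, there are Lipschitz functions $f_n\to f$ with $\lip f_n\to|Df|_\mu$, both in $L^2(\mu)$ \cite{AGS13}. Then $\nabla(f_n\circ u)\to\nabla(f\circ u)$ weakly in $L^2(U)$, and \eqref{lipa} improves to
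\[
|\xi\cdot\nabla(f\circ u)|\le|Df|_\mu(u)\,|u_*\xi|\quad\text{a.e. in }U.
\]
Let $\mathcal F$ be the rational span of the functions $\min\{d(\cdot,q_j),n\}$, $j,n\in\mathbb N$. For a.e. $x\in U$, the map $f\mapsto|Df|_\mu(u(x))$ is a Hilbertian seminorm on $\mathcal F$. By the last inequality and the definition of $|u_*\xi|$, the dual norm of the functional $f\mapsto\xi\cdot\nabla(f\circ u)(x)$ is exactly $|u_*\xi|(x)$. Hence $|u_*\xi|(x)=|A\xi|$ for a nonnegative self-adjoint operator $A$ on $\ell^2$, and $\|A\|_\HS=|\nabla u|(x)$. In particular $|\nabla u|$ does not depend on the frame.

Now let $p=u(x)$. For $q_j\ne p$, the Riesz theorem gives a vector $n_j$ in the closure of the range of $A$ with $\nabla d(u,q_j)(x)=-An_j$ and $|n_j|\le1$. Let $\theta$ be the comparison angle at $p$ between $q_j$ and $q_k$. For rational $a,b\ge0$ consider $f=a\,d(\cdot,q_j)-b\,d(\cdot,q_k)$. By the first variation formula \cite[II.3.6]{BH}, the right derivative of $f$ along a unit speed geodesic near $p$ has the form $-a\cos\alpha+b\cos\beta$. Here $|\alpha-\beta|$ is at most the comparison angle between $q_j$ and $q_k$ at the current point. Since $|a\cos\alpha-b\cos\beta|\le|ae^{i\alpha}-be^{i\beta}|$, \eqref{lipa} gives
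\[
|an_j-bn_k|^2\le(\lip f(p))^2\le a^2+b^2-2ab\cos\theta.
\]
With $\sigma_j=(1-|n_j|^2)^{1/2}$, this reads $2ab(\cos\theta-n_j\cdot n_k)\le a^2\sigma_j^2+b^2\sigma_k^2$. Optimizing in $a,b$, we get $n_j\cdot n_k+\sigma_j\sigma_k\ge\cos\theta$. By the law of cosines, the map
\[
L_x(q_j)=d(p,q_j)\,(n_j,\sigma_j),\qquad L_x(p)=0,
\]
is therefore $1$-Lipschitz. Extend it to $X$ by continuity, and put $A_x(n,\sigma)=An$. The formula for $\nabla d^2(u,q)$ holds for $q=q_j$, and hence for all $q$ because $\nabla$ is closed.
\end{proof}

\subsection{Sub-caloric functions}
Let $\kappa\in\R$. We call $0\le w\in L^2_\loc(I,H^1_\loc(\Omega))$ a \emph{$\kappa$-subsolution} if
\begin{equation}\label{kappa}
(\Delta-\partial_t)w^2\ge2|\nabla w|^2+2\kappa w^2\qquad\text{and}\qquad(\Delta-\partial_t)w\ge\kappa w.
\end{equation}
If $(\Delta-\partial_t)w^2\ge2|\nabla w|^2+f$, then testing with $\eta^2$, where $\eta\in\Lip_c(\Omega\times I)$, gives
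\begin{equation}\label{cacc}
\iint\eta^2|\nabla w|^2\le\iint w^2\big(4|\nabla\eta|^2+|\partial_t\eta^2|\big)+\iint\eta^2|f|.
\end{equation}

\begin{lemma}\label{limit}
Let $0\le w\in L^2_\loc(\Omega\times I)$. Then $w$ is a $\kappa$-subsolution in each of the following cases.
\begin{itemize}
\item[(i)] There are $0\le w_n\in H^1_\loc(\Omega\times I)$ with $(\Delta-\partial_t)w_n^2\ge2|\nabla w_n|^2+f_n$, such that $w_n\to w$ in $L^2_\loc$ and $f_n\to2\kappa w^2$ in $L^1_\loc$.
\item[(ii)] For each $S\Subset\Omega\times I$ there is $r>0$ such that $w$ is a $\kappa$-subsolution in every cylinder $Q_r$ centered in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $n$ and $\eps>0$, and write $v=w_n$ and $v_\eps=(v^2+\eps)^{1/2}$. We claim that
\begin{equation}\label{kato}
(\Delta-\partial_t)v_\eps\ge f_n/(2v_\eps).
\end{equation}
Since $|\nabla v_\eps|\le|\nabla v|$, this follows on testing the hypothesis with $\phi/v_\eps$, where $0\le\phi\in\Lip_c$. To justify this test, cut off $v$ away from the support of $\phi$, so that $v\in H^1(M\times\R)$. Let $\psi=\phi\,(1/v_\eps-1/k)_+$, which vanishes on $\{v\ge k\}$. Let $\psi_\sigma=\widetilde P_\sigma\psi$, where $\widetilde P_\sigma$ is the heat semigroup of $M\times\R$, with kernel $\tilde p_\sigma$. The functions $\psi_\sigma$ are Lipschitz and uniformly bounded, and they converge to $\psi$ in $H^1$. By \eqref{revP}, for small $\sigma$,
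\[
\int(v-k)_+^2|\nabla\psi_\sigma|^2\le\frac{\|\psi\|_\infty^2}{\sigma}\int(v-k)_+^2\widetilde P_\sigma1_{\{v<k\}}\le\frac{\|\psi\|_\infty^2}{\sigma}\iint(v(z)-v(z'))^2\tilde p_\sigma(z,z')\le2\|\psi\|_\infty^2\|v\|_{H^1}^2.
\]
So $v\nabla\psi_\sigma\to v\nabla\psi$ weakly in $L^2$. Write the time term in the hypothesis as $-\iint\phi\,\partial_tv^2$, and test with $\chi\psi_\sigma$, where $\chi$ is a cut-off equal to $1$ on the support of $\phi$. Letting $\sigma\to0$ and then $k\to\infty$ proves \eqref{kato}.

By \eqref{cacc}, $\nabla w_n\to\nabla w$ weakly in $L^2_\loc$. The first inequality in \eqref{kappa} follows by lower semicontinuity. The second follows from \eqref{kato} on letting $n\to\infty$ and then $\eps\to0$.

(ii) Let $0\le\phi\in\Lip_c(\Omega\times I)$, and take a dense sequence of centers in its support. Choose cut-offs $0\le\zeta_j\le1$ in the corresponding cylinders $Q_r$, equal to $1$ on $Q_{r/2}$ and with a common Lipschitz constant. Put $\psi_n=\max_{j\le n}\zeta_j$. Both $\phi\psi_n$ and its square are finite telescoping sums of nonnegative test functions supported in single cylinders. So both may be used in \eqref{kappa}. The $\psi_n$ are uniformly Lipschitz, and they equal $1$ on sets that increase to cover the support of $\phi$. Thus \eqref{cacc} with $\eta=\phi\psi_n$ shows that $\phi w\in L^2(I,H^1(M))$. We can then let $n\to\infty$ in \eqref{kappa} tested with $\phi\psi_n$.
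\end{proof}

\begin{lemma}\label{duhamel}
Let $0\le w\in L^2_\loc(I,H^1_\loc(\Omega))$ and $0\le f\in L^1_\loc$ satisfy $(\Delta-\partial_t)w\ge f$. Let $Q_{11r}\Subset\Omega\times I$, $\chi=\chi_9$, and
\[
\mathcal M^2=\frac1{r^2m(B_r)}\iint_{Q_{11r}}w^2.
\]
For each $s\in(0,r^2]$ and a.e. $(z,t)\in Q_r$,
\begin{equation}\label{duh}
w(z,t)+\int_0^sP_\sigma(\chi f_{t-\sigma})(z)\,d\sigma\le P_s(\chi w_{t-s})(z)+Ce^{CK_-r^2}e^{-r^2/2s}\mathcal M.
\end{equation}
In particular, $\sup_{Q_r}w\le Ce^{CK_-r^2}\mathcal M$.
\end{lemma}

\begin{proof}
By mollifying in time, we may assume that $w$ and $f$ are smooth in $t$. The inequality then holds at each time. By density and Fatou's lemma, it holds for all nonnegative test functions in $H^1$ with support $\Subset\Omega$. Testing with $\eta^2w$ gives \eqref{cacc} without the term in $f$, so that
\[
\iint_{Q_{10r}}|\nabla w|^2\le Cr^{-2}\iint_{Q_{11r}}w^2.
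\]
Let $0\le h_0\in\Lip_c(B_r)$ have integral $1$, and put $h_\sigma=P_\sigma h_0$. Testing with $\chi h_\sigma$, we obtain
\begin{equation}\label{pairing}
\frac{d}{d\sigma}\int\chi h_\sigma w_{t-\sigma}\ge\int\chi h_\sigma f_{t-\sigma}+\int\nabla\chi\cdot\big(h_\sigma\nabla w_{t-\sigma}-w_{t-\sigma}\nabla h_\sigma\big).
\end{equation}
Since $h_\sigma$ is an average of the functions $p_\sigma(z,\cdot)$ with $z\in B_r$, it satisfies \eqref{tail}. Also $\nabla\chi$ vanishes outside $B_{10r}\setminus B_{9r}$. By the Cauchy-Schwarz inequality, the integral of the last term over $0<\sigma<s$ is at most $Ce^{CK_-r^2}e^{-r^2/2s}\mathcal M$ in absolute value. As $h_0$ is arbitrary, \eqref{duh} follows. For the last claim, average \eqref{duh} over $s\in(r^2/2,r^2)$ and use \eqref{diag}.
\end{proof}

If $u$ is a local weak solution, then $d(u,q)$ is a $0$-subsolution. This follows from Lemma \ref{limit}(i) with a constant sequence, because $|\nabla d(u,q)|\le|\nabla u|$. By Lemma \ref{duhamel},
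\begin{equation}\label{bounded}
u\text{ is bounded in }Q_r\text{ whenever }Q_{11r}\Subset\Omega\times I.
\end{equation}

\section{Parabolic inequality of $|\nabla u|$}

We first study two fixed maps, and then let them evolve.

\subsection{Maps that do not depend on time}
Let $\mathcal B$ be the class of bounded maps in $H^1_\loc(M,X)$ that equal $o$ outside some ball. For $u,v\in\mathcal B$ put
\[
D(x,y)=d^2(u(x),v(y)),\qquad W_s(z)=\iint D(x,y)\,d\nu_{s,z}(x)\,d\nu_{s,z}(y).
\]
The following inequality is the main step of the paper. We use the convention $0/0=0$.

\begin{proposition}\label{key}
The function $W_s(z)$ is $C^1$ in $s>0$. For each $s$ it belongs to $H^1_\loc(M)$, and weakly in $M$,
\begin{equation}\label{keyineq}
(\partial_s-\Delta)W_s+\frac{|\nabla W_s|^2}{2W_s}\le2e^{-2Ks}P_s\big(|\nabla u|^2+|\nabla v|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: linear identities.} Let $u=v=o$ outside a ball $B$. The function
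\[
G(x,y)=D(x,y)-d^2(u(x),o)-d^2(o,v(y))
\]
is bounded and vanishes outside $B\times B$. With $T_sG(z)=\iint G\,d\nu_{s,z}\,d\nu_{s,z}$, we have
\[
W_s=T_sG+P_sd^2(u,o)+P_sd^2(o,v).
\]
By \eqref{diag} and symmetry, $P_s:L^2(B)\to L^2(M)$ is Hilbert-Schmidt. Hence so is $\nabla P_s=(\nabla P_{s/2})P_{s/2}$. Denote its kernel by $\omega\in L^2(M\times B,\ell^2)$, and put
\[
\Gamma_sG(z)=\iint G(x,y)\,\omega(z,x)\cdot\omega(z,y)\,dm(x)\,dm(y).
\]
For $0<\eps<s$ we claim that
\begin{gather}
\nabla T_sG(z)=\iint G(x,y)\big(\omega(z,x)p_s(z,y)+p_s(z,x)\omega(z,y)\big)\,dm(x)\,dm(y),\label{gradT}\\
(\partial_s-\Delta)T_sG=-2\Gamma_sG,\qquad T_sG=P_{s-\eps}T_\eps G-2\int_\eps^sP_{s-\sigma}\Gamma_\sigma G\,d\sigma.\label{heatT}
\end{gather}
If $G(x,y)=f(x)h(y)$ with $f,h$ bounded, then $T_sG=P_sf\,P_sh$ and $\Gamma_sG=\nabla P_sf\cdot\nabla P_sh$. In this case the identities follow from the Leibniz rule. They extend to all $G\in L^2(B\times B)$ by density. Indeed, $T_s$ and $\Gamma_s$ are bounded into $L^1(M)$, locally uniformly in $s$. Also $\|p_s(z,\cdot)\|_2$ and $\|\Delta p_s(z,\cdot)\|_2$ are bounded for $z$ in bounded sets. So $T_s$ and $\partial_sT_s$ are bounded into $L^\infty_\loc$, and the right side of \eqref{gradT} is bounded into $L^2_\loc$.

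\emph{Step 2: a formula for $\omega$.} Fix $s$, and write $\nu=\nu_{s,z}$. Apply \eqref{HSU} on a countable dense rational subspace of $L^2(M,\ell^2)$. For a.e. $z$, the map $V\mapsto\vec P_sV(z)$ on this subspace extends to an operator $L^1(\nu,\ell^2)\to\ell^2$ of norm at most $e^{-Ks}$. Since $L^1(\nu)^*=L^\infty(\nu)$, this operator is integration against a weakly measurable field of operators $\Pi_x$ on $\ell^2$, with $\|\Pi_x\|\le e^{-Ks}$. Consequently, for a.e. $z$,
\begin{equation}\label{transport}
\int_B\omega(z,x)f(x)\,dm(x)=\int\Pi_x\nabla f(x)\,d\nu(x)
\end{equation}
for all $f\in H^1(M)$ vanishing outside $B$. The exceptional set does not depend on $f$, because $H^1(M)$ is separable and both sides are continuous in $f$. We fix such a point $z$.

\emph{Step 3: the trace estimate.} Let $A_x,L_x$ be given by Lemma \ref{structure} for $u$. For fixed $x$, let $J_x(y):H\to\ell^2$ be the operator whose columns are the gradients at $y$ of the components of $L_x\circ v$. Since $L_x$ is $1$-Lipschitz, Lemma \ref{calc} gives $\|J_x(y)\|_\HS\le|\nabla v|(y)$. Since $D(x,y)=|L_x(v(y))|^2$, we have
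\[
\nabla_xD=-2A_xL_x(v(y)),\qquad\nabla_yD=2J_x(y)L_x(v(y)).
\]
Put $\ell_x=L_x\circ v-L_x(o)$. It vanishes outside $B$, and $\nabla_xG=-2A_x\ell_x(y)$. The product $A_x\ell_x(y)$ is jointly measurable, because $A_xL_x(q)$ is measurable in $x$ and continuous in $q$. We apply \eqref{transport} to $G(\cdot,y)$, use Fubini's theorem, and then apply \eqref{transport} to the components of $\ell_x$. This gives
\begin{align*}
-\Gamma_sG(z)&=2\int\Big[\int_B\omega(z,y)\cdot\Pi_xA_x\ell_x(y)\,dm(y)\Big]d\nu(x)\\
&=2\int\Big[\int\big\langle\Pi_xA_x,\Pi_yJ_x(y)\big\rangle_\HS\,d\nu(y)\Big]d\nu(x).
\end{align*}
In the same way, \eqref{gradT} and \eqref{transport} give
\[
\nabla W_s(z)=\iint\big(\Pi_x\nabla_xD+\Pi_y\nabla_yD\big)\,d\nu(y)\,d\nu(x).
\]
For $\xi\in\ell^2$, expand the inequality
\[
\big\|\Pi_xA_x-\Pi_yJ_x(y)+\xi\otimes L_x(v(y))\big\|_\HS^2\ge0.
\]
The result is
\[
2\big\langle\Pi_xA_x,\Pi_yJ_x(y)\big\rangle_\HS\le e^{-2Ks}\big(|\nabla u|^2(x)+|\nabla v|^2(y)\big)+|\xi|^2D-\xi\cdot\big(\Pi_x\nabla_xD+\Pi_y\nabla_yD\big).
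\]
Integrate in $y$ and then in $x$, and minimize over $\xi$. We obtain
\begin{equation}\label{trace}
-\Gamma_sG\le e^{-2Ks}P_s\big(|\nabla u|^2+|\nabla v|^2\big)-\frac{|\nabla W_s|^2}{4W_s}\quad\text{a.e.}
\end{equation}
Together with \eqref{heatT}, this is \eqref{keyineq}.
\end{proof}

\begin{lemma}\label{recover}
As $s\to0$, $\sqrt{W_s}\to d(u,v)$ in $L^2(M)$. If $v=u$, then $\Theta_s=W_s/(2\gamma(s))$ satisfies
\begin{equation}\label{poincare}
\Theta_s\le e^{-2Ks}P_s|\nabla u|^2,\qquad\text{and}\qquad\Theta_s\to|\nabla u|^2\ \text{ in }L^1(M).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta_s[u](z)=(\int d^2(u(x),u(z))\,d\nu_{s,z}(x))^{1/2}$. For maps with finitely many values that equal $o$ outside a ball, $\|\delta_s[u]\|_2\to0$ by the strong continuity of $P_s$. The same follows for $u\in\mathcal B$, because $\|\delta_s[u]-\delta_s[u']\|_2\le2d_2(u,u')$. Since $|\sqrt{W_s}-d(u,v)|\le\delta_s[u]+\delta_s[v]$, the first claim is proved.

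Now let $v=u$, so that $\|W_\eps\|_1\to0$. By \eqref{heatT} and \eqref{trace},
\[
W_s\le P_{s-\eps}W_\eps+4\Big(\int_\eps^se^{-2K\sigma}\,d\sigma\Big)P_s|\nabla u|^2.
\]
Letting $\eps\to0$ gives the inequality in \eqref{poincare}. Its right side tends to $|\nabla u|^2$ in $L^1$. So it remains to show that $\liminf_{s\to0}\int\Theta_s\ge\int|\nabla u|^2$.

For each $s$ choose a map $u'$ with finitely many values $y_j$, equal to $o$ outside a ball, such that $d_2(u,u')\le s$. Let $\Theta'_s$ be defined from $u'$ as $\Theta_s$ is from $u$. Then
\[
\big\|\sqrt{\Theta'_s}-\sqrt{\Theta_s}\big\|_2\le2s/\sqrt{2\gamma(s)}\to0.
\]
Put $\lambda_j=P_s1_{\{u'=y_j\}}$. Let $b(z)$ be the barycenter of $\sum_j\lambda_j(z)\delta_{y_j}$, and let $h_j=d^2(b,y_j)$. The variance inequality \cite{Sturm03} states that
\[
d^2(b(z),q)\le\sum_j\lambda_j(z)\big(d^2(q,y_j)-h_j(z)\big),\qquad q\in X.
\]
The choice $q=u(z)$ shows that $d_2(b,u)\le s+\|\delta_s[u]\|_2\to0$. Taking $q=b(z')$ and symmetrizing, we get
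\[
2d^2(b(z),b(z'))\le-\sum_j\big(\lambda_j(z)-\lambda_j(z')\big)\big(h_j(z)-h_j(z')\big).
\]
Hence $b$ is a Lipschitz function of $(\lambda_j)$, and $b\in H^1_\loc(M,X)$. We differentiate the last inequality by Lemma \ref{calc}, and apply Lemma \ref{structure} to $b$. At a.e. $z$,
\[
|\nabla b|^2\le-\frac12\sum_j\nabla\lambda_j\cdot\nabla h_j=\sum_j\nabla\lambda_j\cdot A_zL_z(y_j)\le|\nabla b|\,\Big\|\sum_j\nabla\lambda_j\otimes L_z(y_j)\Big\|_\HS.
\]
By \eqref{revP}, for a.e. $z$ and all real numbers $a_j$,
\[
\gamma(s)\Big|\sum_ja_j\nabla\lambda_j\Big|^2\le\frac12\sum_{j,k}\lambda_j\lambda_k(a_j-a_k)^2.
\]
Sum this over the components of the vectors $L_z(y_j)$, and use that $L_z$ is $1$-Lipschitz. We find $|\nabla b|^2\le\Theta'_s$. Lemma \ref{calc}(iii) completes the proof.
\end{proof}

\subsection{Local weak solutions}
Let $u,v$ be local weak solutions in $\Omega\times I$, and let $Q_{144r}\Subset\Omega\times I$. By \eqref{bounded}, both are bounded in $Q_{12r}$. Let $\hat u=u^\zeta$ and $\hat v=v^\zeta$ be as in \eqref{interp}, with $q=o$ and $\zeta=\chi_9$, extended by $o$. They agree with $u$ and $v$ over $B_{9r}$, and they belong to $\mathcal B$ for a.e. $t\in I'=(t_0-r^2,t_0+r^2)$. Let $W_s(\cdot,t)$ be the function of Section 3.1 for the pair $\hat u_t,\hat v_t$.

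\begin{proposition}\label{evolve}
There is $a\in L^2(I')$ such that, for every $s\in(0,r^2]$, $W_s\in H^1_\loc(Q_r)$ and
\begin{equation}\label{Wineq}
(\Delta-\partial_t)W_s\ge\frac{|\nabla W_s|^2}{2W_s}+2(1-e^{-2Ks})P_s\big(|\nabla\hat u|^2+|\nabla\hat v|^2\big)-e^{-r^2/2s}a(t)\quad\text{in }Q_r.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $u,v,r,K$ and $m(B_r)$. Let $q$ range over a ball of $X$ containing the images of $\hat u$ and $\hat v$. Put $w=d^2(u,q)$, $\hat w=d^2(\hat u,q)$ and $\chi=\chi_{10}$. For $z\in B_r$ and $p=p_s(z,\cdot)$,
\[
(\partial_s-\partial_t)P_s\hat w(z)=-\int\big(\nabla p\cdot\nabla\hat w+p\,\partial_t\hat w\big).
\]
On the other hand, \eqref{weak} gives
\[
-\int\big(\nabla(\chi p)\cdot\nabla w+\chi p\,\partial_tw\big)\ge2\int\chi p\,|\nabla u|^2
\]
for a.e. $t$, simultaneously for all $q,z,s$. To see this, start from countably many $q$ and countably many test functions, and use density and Fatou's lemma. The required continuity in $q$ follows from Lemma \ref{structure} on $M\times\R$.

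Let $S=B_{11r}\setminus B_{9r}$. The integrands containing $w$ and $\hat w$ in these two formulas coincide outside $S$. By \eqref{interp}, on $S$ both are bounded by $C(p+|\nabla p|)(1+|\nabla u|+|\partial_tu|)$. Also by \eqref{interp},
\[
|\nabla\hat u|^2\le\chi|\nabla u|^2+C(1+|\nabla u|)1_S.
\]
Thus \eqref{tail} yields
\begin{equation}\label{onevar}
(\partial_s-\partial_t)P_s\big[d^2(\hat u,q)\big](z)\ge2P_s|\nabla\hat u|^2(z)-Ce^{-r^2/2s}\big\|1+|\nabla u_t|+|\partial_tu_t|\big\|_{L^2(B_{11r})}.
\end{equation}
The same inequality holds for $\hat v$.

Next recall Reshetnyak's four point inequality (see \cite[Section 2.1]{KS}):
\[
\big|d^2(p,q)+d^2(p',q')-d^2(p,q')-d^2(p',q)\big|\le2d(p,p')\,d(q,q').
\]
Let $c$ and $c'$ be absolutely continuous curves in $X$. The inequality shows that, for a.e. $t$, the derivative $\frac d{dt}d^2(c(t),q)$ exists for all $q$. It also shows that $\frac d{dt}d^2(c(t),c'(t))$ is the sum of the two partial derivatives, since the mixed difference is of second order. We apply this to the curves $\hat u(x,\cdot)$ and $\hat v(y,\cdot)$. It follows that $|\partial_tW_s|\le CP_s(|\partial_t\hat u|+|\partial_t\hat v|)$. It also follows that $(\partial_s-\partial_t)W_s(z,t)$ is the sum of two terms. The first is the left side of \eqref{onevar} at $q=\hat v(y,t)$, integrated against $d\nu_{s,z}(y)$. The second is the same expression with $u$ and $v$ interchanged. Hence
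\[
(\partial_s-\partial_t)W_s\ge2P_s\big(|\nabla\hat u|^2+|\nabla\hat v|^2\big)-e^{-r^2/2s}a(t)
\]
with $a\in L^2(I')$. By Step 1 of Proposition \ref{key}, $W_s(\cdot,t)$ is bounded in $H^1_\loc$ uniformly in $t$. Subtracting \eqref{keyineq} and integrating in $t$ gives \eqref{Wineq}.
\end{proof}

\begin{proposition}\label{gradsub}
If $u$ is a local weak solution, then $|\nabla u|$ is a $K$-subsolution in $\Omega\times I$.
\end{proposition}

\begin{proof}
Take $v=u$ in \eqref{Wineq} and divide by $2\gamma(s)$. The function $w_s=(\Theta_s+s)^{1/2}$ belongs to $H^1_\loc(Q_r)$ and satisfies
\[
(\Delta-\partial_t)w_s^2\ge2|\nabla w_s|^2+2Ke^{-2Ks}P_s|\nabla\hat u|^2-\frac{e^{-r^2/2s}}{2\gamma(s)}\,a(t).
\]
By Lemma \ref{recover} and dominated convergence in $t$, $w_s\to|\nabla u|$ in $L^2(Q_r)$ as $s\to0$. The sum of the last two terms tends to $2K|\nabla u|^2$ in $L^1(Q_r)$. Lemma \ref{limit}(i) gives the claim in $Q_r$, and Lemma \ref{limit}(ii) gives it in $\Omega\times I$.
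\end{proof}

\section{Sub-caloricity of $|\partial_tu|$ and the Lipschitz estimates}

\begin{proposition}\label{timesub}
If $u$ and $v$ are local weak solutions in $\Omega\times I$, then $d(u,v)$ and $|\partial_tu|$ are $0$-subsolutions.
\end{proposition}

\begin{proof}
By Lemma \ref{recover}, $(W_s+s)^{1/2}\to d(u,v)$ in $L^2(Q_r)$. The last two terms of \eqref{Wineq} tend to $0$ in $L^1(Q_r)$. So Lemma \ref{limit} proves the claim for $d(u,v)$, which belongs to $H^1_\loc(\Omega\times I)$ by Lemma \ref{calc}.

Now take $v(x,t)=u(x,t+h)$. As $h\to0^+$, the functions $d(u,v)/h$ converge a.e. to $|\partial_tu|$. They are dominated by the averages $\frac1h\int_t^{t+h}|\partial_tu|$, which converge in $L^2_\loc$. So they converge in $L^2_\loc$ as well, and Lemma \ref{limit}(i) applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}: Propositions \ref{gradsub} and \ref{timesub} give \eqref{bochner}. Lemma \ref{duhamel}, applied to $d(u,q)$, $|\partial_tu|$ and $e^{-K_-(t-t_0)}|\nabla u|$, gives \eqref{mv}.

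Let $\eta\in\Lip_c(Q_r)$ equal $1$ on $Q_{r/2}$. By \eqref{mv}, the gradients of the functions
\[
f_j=\eta\,\big(d(u,q_j)-d(o,q_j)\big)
\]
are bounded on $M\times\R$, uniformly in $j$. Hence the $f_j$ are uniformly Lipschitz outside a common null set. In $Q_{r/2}$ we have $d(u(z),u(z'))=\sup_j|f_j(z)-f_j(z')|$. Since $X$ is complete and $m$ has full support, $u$ has a Lipschitz representative in $Q_{r/2}$. These representatives agree on overlaps.

It remains to prove \eqref{osc}. Let $\Lambda$ be the expression in parentheses in \eqref{osc}, and put $s_0=cr^2/\Lambda$. Here $c\in(0,1]$ is a numerical constant, so small that the factor in \eqref{duh} satisfies
\[
e^{CK_-r^2}e^{-r^2/2s_0}\big(m(B_{12r})/m(B_r)\big)^{1/2}\le1.
\]
Note that $K_-s_0\le1$. Testing \eqref{weak} with the square of a cut-off gives
\[
\iint_{Q_{11r}}|\nabla u|^2\le CR^2m(B_{12r}).
\]
We now use \eqref{duh} twice. With $w=d^2(u,q)$ and $f=2|\nabla u|^2$, it gives
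\[
\int_0^{s_0}P_s\big(\chi|\nabla u_{t-s}|^2\big)\,ds\le CR^2\quad\text{a.e. in }Q_r.
\]
With $w=e^{-K_-(t-t_0)}|\nabla u|$ and $f=0$, it gives, for $0<s\le s_0$,
\[
|\nabla u_t|\le e\,P_s\big(\chi|\nabla u_{t-s}|\big)+CR/r\quad\text{a.e. in }Q_r,
\]
after decreasing $c$ to absorb a further factor $e^{CK_-r^2}$. Square the second inequality, apply Jensen's inequality, and average over $s\in(0,s_0)$. We obtain $|\nabla u|^2\le CR^2/s_0$, which is \eqref{osc}. \qed

\medskip
We turn to suitable weak solutions. The maps at finite $d_2$-distance from $u_0$ form a complete CAT(0)-space. On it $E$ is convex and lower semicontinuous, by Lemma \ref{calc}. The general theory (\cite{Mayer}; \cite[Theorems 2.4.15 and 4.0.4]{AGS08}) therefore provides a unique solution of \eqref{EVI}. It is the limit of the minimizing movement scheme, $E(u_t)$ is non-increasing, and the integral over $(0,\infty)$ of its squared $d_2$-speed is at most $E(u_0)$.

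Any weak $L^2$ limit of $d(u_{t+h},u_t)/h$ dominates all the functions $|\partial_td(u,q_j)|$. Hence $u\in H^1_\loc(M\times(0,\infty),X)$ and
\begin{equation}\label{dissip}
\iint_{M\times(0,\infty)}|\partial_tu|^2\le E(u_0).
\end{equation}
The next lemma uses the time discretization of \eqref{EVI} from \cite{LW,ZZ26}.

\begin{lemma}\label{EVIweak}
Every suitable weak solution is a local weak solution in $M\times(0,\infty)$. The same holds in $\Omega\times(0,\infty)$ for the gradient flow of the energy on $\Omega$ with prescribed boundary values, and for a time independent local minimizer of the energy in $\Omega$.
\end{lemma}

\begin{proof}
Let $0\le\phi\le1$ be a test function, $\rho=d(u,q)$, and $v=u^{1-\phi}$. By \eqref{EVI} and the monotonicity of the energy,
\[
d_2^2(u_t,v_t)-d_2^2(u_{t-h},v_t)\le2h\big(E(v_t)-E(u_t)\big).
\]
By \eqref{NPC}, we have pointwise
\[
d^2(u_t,v_t)-d^2(u_{t-h},v_t)\ge\phi_t\,(\rho_t^2-\rho_{t-h}^2)-d^2(u_t,u_{t-h}).
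\]
Combine the two, divide by $h$, integrate in $t$, and let $h\to0$. The term $d^2(u_t,u_{t-h})$ disappears by \eqref{dissip}. Using \eqref{interp}, we get
\[
\iint\phi\,\partial_t\rho^2\le\iint\Big((\phi^2-2\phi)|\nabla u|^2-(1-\phi)\nabla\phi\cdot\nabla\rho^2+\rho^2|\nabla\phi|^2\Big).
\]
Replacing $\phi$ by $\tau\phi$, dividing by $\tau$ and letting $\tau\to0$ gives \eqref{weak}. The competitor $v$ differs from $u$ only on the support of $\phi$, so the argument also covers the other two cases.
\end{proof}

\noindent{\bf Proof of Theorem \ref{global}}: Local Lipschitz regularity follows from Lemma \ref{EVIweak} and Theorem \ref{main}. Let $w$ be either $e^{Kt}|\nabla u|$ or $|\partial_tu|$. Then $w$ is a $0$-subsolution and is square integrable on each strip $M\times(a,b)$ with $0<a<b<\infty$. By \eqref{cacc}, so is $\nabla w$. In \eqref{pairing} we may take any $0\le h_0\in\Lip_c(M)$, and $1$-Lipschitz cut-offs $\chi$ that equal $1$ on larger and larger balls. The last term then tends to $0$. Hence
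\begin{equation}\label{domination}
w_t\le P_sw_{t-s}\qquad\text{for a.e. }(s,t)\text{ with }0<s<t.
\end{equation}
By Lemma \ref{calc}(iii) and the monotonicity of the energy, $t\mapsto|\nabla u_t|$ is right continuous from $[0,\infty)$ to $L^2(M)$. So $|\nabla u_t|\le e^{-Ks}P_s|\nabla u_{t-s}|$ for all $0<s\le t$. This proves \eqref{BE}.

By \eqref{diag} with $z=x_0=x$ and $r=\sqrt\delta$, we have for $s\ge\delta/2$
\[
\|p_s(x,\cdot)\|_2^2\le N(x):=\frac{e^{1+K_-\delta}}{m(B_{\sqrt\delta}(x))}.
\]
Let $t\ge\delta$. The choice $s=\delta$ gives $|\nabla u|^2\le2e^{2K_-\delta}NE(u_0)$. For $w=|\partial_tu|$, square \eqref{domination}, average over $s\in(\delta/2,\delta)$, and use \eqref{dissip}. This gives $\delta|\partial_tu|^2\le2NE(u_0)$. Since $4e<11$, \eqref{globallip} follows.

Finally, suppose that $d(u_0,q)\le R$. The nearest point projection onto the closed ball of radius $R$ about $q$ is $1$-Lipschitz. So each step of the minimizing movement scheme stays in this ball, and $d(u,q)\le R$. We use \eqref{pairing} as above, with $w=d^2(u,q)$ and $f=2|\nabla u|^2$. Its last term again tends to $0$, because $w$ is bounded, $\nabla w\in L^2$, and $\nabla h_\sigma\in L^1$ by \eqref{HSU}. For each $s>0$ and a.e. $t>s$ we obtain
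\[
R^2\ge2\int_0^sP_\sigma|\nabla u_{t-\sigma}|^2\,d\sigma\ge2\Big(\int_0^se^{2K\sigma}\,d\sigma\Big)|\nabla u_t|^2=\gamma(s)|\nabla u_t|^2.
\]
The last claim follows by right continuity. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{WED}}: Write $u=u_\eps$ and $e_\eps=\eps|\partial_tu|^2+|\nabla u|^2$. We first derive the energy bounds by the value function method (compare \cite{RSSS,LSSW}). Put
\[
\ell(t)=\frac12\int_Me_\eps(\cdot,t),\qquad V(t)=\int_t^\infty\frac{e^{-(\tau-t)/\eps}}{\eps}\,\ell(\tau)\,d\tau.
\]
Comparing $u$ with the map frozen from time $t$ on, we get $V(t)\le E(u_t)$ for $t=0$ and for a.e. $t>0$. Hence
\[
\eps V'=V-\ell\le-\frac\eps2\int_M|\partial_tu|^2,
\]
and so $0\le V\le E(u_0)$. Since $\ell=V-\eps V'$, it follows that for $0\le a<b$,
\begin{equation}\label{WEDenergy}
\iint_{M\times(0,\infty)}|\partial_tu|^2\le2E(u_0),\qquad\iint_{M\times(a,b)}e_\eps\le2(b-a+\eps)E(u_0).
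\end{equation}

Next let $0\le\phi\in\Lip_c(M\times(0,\infty))$ and $\rho=d(u,q)$. Compare $u$ with $u^\zeta$, where $\zeta=1-\tau e^{t/\eps}\phi$. Using \eqref{interp} on $M\times\R$ and letting $\tau\to0$, we find
\begin{equation}\label{WEDeq}
\iint\big(\eps\,\partial_t\phi\,\partial_t\rho^2+\phi\,\partial_t\rho^2+\nabla\phi\cdot\nabla\rho^2+2\phi\,e_\eps\big)\le0.
\end{equation}
On the $\RCD(-K_-,\infty)$-space $M\times\R$, consider the map
\[
U(x,y,t)=u(x,t+\sqrt\eps\,y),\qquad|y|<\sqrt\delta/2,\quad t>\delta/2.
\]
At corresponding points, its spatial energy density is $e_\eps$, and $|\partial_tU|=|\partial_tu|$. Given a test function $\Phi(x,y,t)\ge0$, insert
\[
\phi(x,t)=\int\Phi(x,y,t-\sqrt\eps\,y)\,dy
\]
in \eqref{WEDeq}. The result is $(\Delta+\partial_y^2-\partial_t)\,d^2(U,q)\ge2e_\eps$, tested with $\Phi$. Thus $U$ is a local weak solution.

Let $t_0\ge\delta$. We apply \eqref{mv} to $U$, with center $(x_0,0,t_0)$ and radius $2r$. The cylinder of radius $24r$ lies in the domain of $U$, and on it $|y|<24r$ and $|t+\sqrt\eps\,y-t_0|<\delta$. The ball of radius $2r$ contains $B_r(x_0)\times(-r,r)$, whose measure is $2r\,m(B_r(x_0))$. Therefore
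\[
\sup_{B_r(x_0)\times(t_0-r^2,t_0+r^2)}\big(e_\eps+\delta|\partial_tu|^2\big)\le\frac{Ce^{CK_-\delta}}{\delta\,m(B_r(x_0))}\iint_{M\times(t_0-\delta,t_0+\delta)}\big(e_\eps+\delta|\partial_tu|^2\big).
\]
By \eqref{WEDenergy}, the last integral is at most $8\delta E(u_0)$. Since $t_0\ge\delta$ is arbitrary, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{AGMR} L. Ambrosio, N. Gigli, A. Mondino, T. Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}. Trans. Amer. Math. Soc. 367 (2015).

\bibitem{AGS08} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}. 2nd ed., Birkh\"auser, 2008.

\bibitem{AGS13} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}. Rev. Mat. Iberoam. 29 (2013).

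\bibitem{AGS14} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}. Duke Math. J. 163 (2014).

\bibitem{AGS15} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Bakry-\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}. Ann. Probab. 43 (2015).

\bibitem{Braun} M. Braun, \emph{Heat flow on 1-forms under lower Ricci bounds. Functional inequalities, spectral theory, and heat kernel}. J. Funct. Anal. 283 (2022); arXiv:2010.01849.

\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem{DGPS} S. Di Marino, N. Gigli, E. Pasqualetto, E. Soultanis, \emph{Infinitesimal Hilbertianity of locally CAT$(\kappa)$-spaces}. J. Geom. Anal. 31 (2021).

\bibitem{ES} J. Eells, J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}. Amer. J. Math. 86 (1964).

\bibitem{Gigli18} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}. Mem. Amer. Math. Soc. 251 (2018).

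\bibitem{Gigli23} N. Gigli, \emph{On the regularity of harmonic maps from RCD$(K,N)$ to CAT(0) spaces and related results}. Ars Inven. Anal. (2023); arXiv:2204.04317.

\bibitem{GT} N. Gigli, A. Tyulenev, \emph{Korevaar-Schoen's energy on strongly rectifiable spaces}. Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{GS} M. Gromov, R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}. Publ. Math. IH\'ES 76 (1992).

\bibitem{HZZ} B.-X. Han, H.-C. Zhang, X.-P. Zhu, \emph{Lipschitz regularity of harmonic map heat flows from RCD spaces into CAT(0) spaces}. arXiv:2608.03442.

\bibitem{Il} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}. Mem. Amer. Math. Soc. 108 (1994).

\bibitem{Jost} J. Jost, \emph{Equilibrium maps between metric spaces}. Calc. Var. Partial Differential Equations 2 (1994).

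\bibitem{KS} N. Korevaar, R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}. Comm. Anal. Geom. 1 (1993).

\bibitem{Kr} S. N. Kruzhkov, \emph{First order quasilinear equations in several independent variables}. Math. USSR Sb. 10 (1970).

\bibitem{Li} H. Li, \emph{Dimension-free Harnack inequalities on RCD$(K,\infty)$ spaces}. J. Theoret. Probab. 29 (2016).

\bibitem{LSSW} F.-H. Lin, A. Segatti, Y. Sire, C. Wang, \emph{Heat flow of harmonic maps into CAT(0)-spaces}. arXiv:2601.18046.

\bibitem{LW} F.-H. Lin, C. Wang, \emph{Remarks on the heat flow of harmonic maps into CAT(0)-spaces}. arXiv:2603.10411.

\bibitem{Mayer} U. Mayer, \emph{Gradient flows on nonpositively curved metric spaces and harmonic maps}. Comm. Anal. Geom. 6 (1998).

\bibitem{MS} A. Mondino, D. Semola, \emph{Lipschitz continuity and Bochner-Eells-Sampson inequality for harmonic maps from RCD$(K,N)$ spaces to CAT(0) spaces}. arXiv:2202.01590.

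\bibitem{RSSS} R. Rossi, G. Savar\'e, A. Segatti, U. Stefanelli, \emph{Weighted energy-dissipation principle for gradient flows in metric spaces}. J. Math. Pures Appl. 127 (2019).

\bibitem{Sturm03} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}. Contemp. Math. 338 (2003).

\bibitem{Sturm05} K.-T. Sturm, \emph{A semigroup approach to harmonic maps}. Potential Anal. 23 (2005).

\bibitem{Ta} L. Tamanini, \emph{From Harnack inequality to heat kernel estimates on metric measure spaces and applications}. arXiv:1907.07163.

\bibitem{Wang} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}. Probab. Theory Related Fields 109 (1997).

\bibitem{ZZ18} H.-C. Zhang, X.-P. Zhu, \emph{Lipschitz continuity of harmonic maps between Alexandrov spaces}. Invent. Math. 211 (2018).

\bibitem{ZZ26} H.-C. Zhang, X.-P. Zhu, \emph{Lipschitz regularity of harmonic map heat flows into CAT(0) spaces}. arXiv:2601.20579.

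\end{thebibliography}
\end{document}
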